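\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sinf}{\mathcal{S}_\infty}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Free products of amenable von Neumann algebras]{Free products of amenable von Neumann algebras and free Araki-Woods factors}
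\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the free product of two nontrivial amenable von Neumann algebras with separable preduals, with respect to faithful normal states which are not both traces. We prove that its diffuse summand is a free Araki-Woods factor with its free quasi-free state if and only if both states are almost periodic. This answers two questions of Dykema for all hyperfinite algebras, and extends theorems of Houdayer and of Hartglass and Nelson. The proof rests on two general results. Every amenable algebra with an almost periodic state is generated by an increasing sequence of finite dimensional subalgebras invariant under the modular group. The diffuse summand of every nontracial almost periodic free product, whether or not its components are amenable, freely absorbs the free Araki-Woods factor with the same $\Sd$ invariant.
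\end{abstract}

\maketitle

\section{Introduction}

Dykema showed in \cite{Dy93} that tracial free products of hyperfinite von Neumann algebras are, apart from degenerate cases and finite dimensional summands, interpolated free group factors. In \cite{Dy97} he turned to nontracial states and obtained full factors of type ${\rm III}$. He asked whether the type ${\rm III}_\lambda$ factors which arise as free products of finite dimensional or hyperfinite algebras are all isomorphic (Question 9.1), and whether those of type ${\rm III}_1$ are determined by the $\Sd$ invariant of Connes \cite{Co74} (Question 9.3).

The natural models are Shlyakhtenko's free Araki-Woods factors \cite{Sh97}. For each nontrivial countable subgroup $\Gamma\subset\R^*_+$, there is exactly one almost periodic free Araki-Woods factor with $\Sd$ invariant $\Gamma$. Together with its free quasi-free state, it is written $(T_\Gamma,\varphi_\Gamma)$. If $\phi$ is an almost periodic state, $\Sd(\phi)$ stands for the group generated by the eigenvalues of $\Delta_\phi$. Houdayer obtained the following partial answer to Dykema's questions. In it, $\omega_\lambda$ is the state on $M_2(\C)$ with weights $\frac1{1+\lambda},\frac\lambda{1+\lambda}$, and $\tau_\beta$ is the state on $\C^2$ with weights $\beta,1-\beta$. An embedding is \emph{modular} when it preserves the states and its range is invariant under the modular group.

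\begin{theo}[Houdayer, {\cite[Theorem 1.5]{Ho07}}]\label{houdayer}
For $i=1,2$, let $\phi_i$ be an almost periodic state on $A_i$ such that $(A_i,\phi_i)\ast(L(\Z),\tau)\cong(T_{\Sd(\phi_i)},\varphi_{\Sd(\phi_i)})$. Suppose that $(M_2(\C),\omega_\lambda)$ has a modular embedding into $A_1$ and $(\C^2,\tau_\beta)$ has one into $A_2$, where $0<\lambda<1$ and $\frac{\lambda}{1+\lambda}\leq\min\{\beta,1-\beta\}$. Then $(A_1,\phi_1)\ast(A_2,\phi_2)\cong(T_\Gamma,\varphi_\Gamma)$, with $\Gamma=\langle\Sd(\phi_1),\Sd(\phi_2)\rangle$.
\end{theo}

Ueda \cite{Ue11a,Ue11b} then described the general shape of a free product $(M,\phi)=(A_1,\phi_1)\ast(A_2,\phi_2)$. If $A_1,A_2\neq\C$ and $\phi$ is not a trace, then
$$M=M_d\oplus M_c,$$
where $M_d$ is an explicit finite dimensional algebra and $M_c$ is a full factor of type ${\rm III}$. The summand $M_d$ vanishes when $A_1$ or $A_2$ is diffuse. We write $\phi_c$ for the normalized restriction of $\phi$ to $M_c$. To our knowledge, the strongest identification of $M_c$ so far is the following one.

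\begin{theo}[Hartglass--Nelson, {\cite[Theorems A and B]{HN21}}]\label{HN}
Suppose that $A_1,A_2\neq\C$, that $\phi$ is not a trace, and that each $(A_i,\phi_i)$ is a countable direct sum of algebras of the following kinds:
\begin{itemize}
\item[$-$] factors of type ${\rm I}$;
\item[$-$] diffuse infinite tensor products of finite dimensional algebras, with a product state;
\item[$-$] tensor products of a type ${\rm I}$ factor with some $(L(\F_t),\tau)$ or $(T_\Lambda,\varphi_\Lambda)$, with a product state.
\end{itemize}
Then $(M_c,\phi_c)\cong(T_\Gamma,\varphi_\Gamma)$, with $\Gamma=\langle\Sd(\phi_1),\Sd(\phi_2)\rangle$.
\end{theo}

By \cite{Ha89,HN24}, the second item includes every diffuse injective factor with an almost periodic state whose centralizer is a factor. The list still restricts both the algebras and the states. It leaves out the injective type ${\rm III}_0$ factors which are not infinite tensor products, and general direct integrals of injective factors. It also leaves out the hyperfinite ${\rm II}_1$ factor $\mathcal R$ with a state $\tau(h\,\cdot)$, where $h$ has two eigenvalues and its spectral projections have irrational trace. We remove these restrictions, as well as the embedding assumptions of Theorem \ref{houdayer}.

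Throughout, von Neumann algebras have separable predual, and states on them are faithful and normal unless we say otherwise. We set $(T_{\{1\}},\varphi_{\{1\}})=(L(\F_\infty),\tau)$.

\begin{df}
The class $\Sinf$ consists of the pairs $(A,\phi)$, with $\phi$ almost periodic, such that
$$(A,\phi)\ast(L(\F_\infty),\tau)\cong(T_{\Sd(\phi)},\varphi_{\Sd(\phi)}).$$
\end{df}

The algebras of Theorem \ref{houdayer} belong to $\Sinf$, since $L(\Z)\ast L(\F_\infty)\cong L(\F_\infty)$ and $T_\Gamma$ freely absorbs $L(\F_\infty)$. Here is our main theorem.

\begin{theo}\label{main}
Let $A_1,A_2\neq\C$ be von Neumann algebras with almost periodic states $\phi_1,\phi_2$, not both tracial. Let $(M,\phi)$ be their free product and let $\Gamma=\langle\Sd(\phi_1),\Sd(\phi_2)\rangle$.
\begin{enumerate}
\item With no further assumption, $(M_c,\phi_c)\cong(M_c,\phi_c)\ast(T_\Gamma,\varphi_\Gamma)$.
\item If $(A_1,\phi_1)$ and $(A_2,\phi_2)$ belong to $\Sinf$, then $(M_c,\phi_c)\cong(T_\Gamma,\varphi_\Gamma)$.
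\item Let $A$ be a countable direct sum of algebras, each of which is amenable or $\ast$-isomorphic to some $L(\F_t)$, $L(\F_t)\otimes B(\ell^2)$ $(1<t\leq\infty)$ or $T_\Lambda$. Then $(A,\psi)\in\Sinf$ for \emph{every} almost periodic state $\psi$ on $A$.
\end{enumerate}
\end{theo}

For instance, if $A$ is any injective factor of type ${\rm III}_0$ and $\psi$ is any almost periodic state on it, then $(A,\psi)\ast(\C^2,\tau_\beta)\cong(T_{\Sd(\psi)},\varphi_{\Sd(\psi)})$ for all $0<\beta<1$. For amenable algebras, the obstructions of Ueda \cite{Ue11b} and Boutonnet--Houdayer \cite{BH16} show that the one remaining hypothesis, almost periodicity, is necessary.

\begin{cor}\label{amenable}
Let $A_1,A_2\neq\C$ be amenable von Neumann algebras with arbitrary states $\phi_1,\phi_2$, not both tracial, and let $(M,\phi)$ be their free product. The following are equivalent.
\begin{enumerate}
\item[(i)] The states $\phi_1$ and $\phi_2$ are almost periodic.
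\item[(ii)] $(M_c,\phi_c)$ is isomorphic to some free Araki-Woods factor with its free quasi-free state.
\item[(iii)] $M_c$ is $\ast$-isomorphic to an almost periodic free Araki-Woods factor.
\end{enumerate}
Moreover, $M_c$ is isomorphic to $T_{\lambda^\Z}$ whenever it is of type ${\rm III}_\lambda$ with $0<\lambda<1$, and to $T_{\Sd(M_c)}$ whenever it has an almost periodic weight.
\end{cor}

The last sentence settles Questions 9.1 and 9.3 of \cite{Dy97} for all hyperfinite algebras and all states.

Section \ref{background} lists the known results that we use. In Section \ref{afd}, we approximate amenable algebras with almost periodic states by finite dimensional modular subalgebras. Section \ref{stable} deals with the class $\Sinf$ and proves part (3) of Theorem \ref{main}. Parts (1) and (2) and the corollary are proved in Section \ref{proofmain}. Section \ref{remark} points out a question left open. From Theorem \ref{HN} we use only the case of finite dimensional algebras.

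\section{Conventions and Background}\label{background}

We usually omit the state from the notation, and call it $\phi$ when needed. The symbol $\cong$ always refers to a state-preserving isomorphism. If $p$ is a nonzero projection in the centralizer $A^\phi$, the corner $pAp$ carries the state $\phi(\cdot)/\phi(p)$. A \emph{modular subalgebra} is a unital von Neumann subalgebra $B\subset A$ invariant under $\sigma^\phi$. We write $E_B$ for the state-preserving conditional expectation onto it, and $A\ominus B=\ker E_B$. We abbreviate $\LL=(L(\F_\infty),\tau)$.

For $\gamma>0$, the elements of
$$A^{(\gamma)}=\{x\in A:\sigma_t^\phi(x)=\gamma^{it}x\text{ for all }t\}$$
are called \emph{homogeneous of degree $\gamma$}. They satisfy
\begin{equation}\label{kms}
\phi(xy)=\gamma\,\phi(yx)\qquad(x\in A^{(\gamma)},\ y\in A).
\end{equation}
Put $\|y\|_\phi=\phi(y^*y)^{1/2}$. By \eqref{kms}, right multiplication by $x\in A^{(\gamma)}$ is bounded for this norm, and $\|x^*\|_\phi^2=\gamma\|x\|_\phi^2$. The polar part of $x$ has degree $\gamma$, and $|x|\in A^\phi$. The eigenvalues of $\Delta_\phi$ are the $\gamma$ with $A^{(\gamma)}\neq0$. The state $\phi$ is almost periodic exactly when the $\ast$-algebra $\mathcal A$ spanned by the homogeneous elements is $\sigma$-weakly dense. This property passes to modular subalgebras and to the corners above.

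\begin{theo}\label{known}
Let $\Gamma$ and $\Gamma_n$ be countable, possibly trivial, subgroups of $\R^*_+$.
\begin{enumerate}
\item[(a)] \textup{(\cite{Sh97})} $T_\Gamma$ is a full factor, its centralizer is a ${\rm II}_1$ factor, and $\Sd(\varphi_\Gamma)=\Gamma$. A finite or countable free product $\ast_nT_{\Gamma_n}$ is isomorphic to $T_{\langle\bigcup_n\Gamma_n\rangle}$. In particular $T_\Gamma\ast\LL\cong T_\Gamma$.
\item[(b)] \textup{(\cite{Dy93,Dy94})} If $B$ is finite dimensional or an interpolated free group factor, and its state is a trace, then $B\ast\LL\cong\LL$. Corners of interpolated free group factors are interpolated free group factors.
\item[(c)] \textup{(\cite[Lemmas 3.1 and 3.2]{HNgraph}; \cite{Ra92} for $\Gamma=\{1\}$)} Suppose that $\phi$ is almost periodic, that $A^\phi$ is a factor, and that $p\in A^\phi$ is a nonzero projection. Then $A\cong T_\Gamma$ if and only if $pAp\cong T_\Gamma$.
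\item[(d)] \textup{(\cite[Theorem A]{HN21})} If $F_1,F_2\neq\C$ are finite dimensional and their states $\phi_1,\phi_2$ are not both tracial, then $F_1\ast F_2$ is the direct sum of $T_{\langle\Sd(\phi_1),\Sd(\phi_2)\rangle}$ and a finite dimensional algebra, possibly zero.
\end{enumerate}
\end{theo}

\begin{theo}[Ueda, {\cite[Theorem 4.1]{Ue11a}, \cite[Section 2 and Corollary 3.3]{Ue11b}}]\label{ueda}
Let $(M,\phi)=(A_1,\phi_1)\ast(A_2,\phi_2)$, with $A_1,A_2\neq\C$ and $\dim A_1+\dim A_2\geq5$.
\begin{enumerate}
\item[(a)] $M=M_d\oplus M_c$, where $M_d$ is finite dimensional and $M_c$ is a diffuse factor with $T(M_c)=\{t:\sigma_t^{\phi_1}=\id,\ \sigma_t^{\phi_2}=\id\}$.
\item[(b)] If $\phi_1,\phi_2$ are almost periodic, so are $\phi$ and $\phi_c$. The centralizer of $\phi_c$ is then a ${\rm II}_1$ factor, and $\Sd(\phi_c)=\Sd(\phi)=\langle\Sd(\phi_1),\Sd(\phi_2)\rangle$.
\item[(c)] If $M_c$ has an almost periodic weight, then $\phi_1,\phi_2$ are almost periodic.
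\end{enumerate}
\end{theo}

In particular, if $(A,\phi)$ is almost periodic, the centralizer of $A\ast\LL$ is a factor. If moreover $A\ast\LL\cong T_\Gamma$ for some $\Gamma$, then $\Gamma=\Sd(\phi)$ and $A\in\Sinf$.

\begin{lem}[{\cite[Theorem 1.2]{Dy93}, \cite[Proposition 3.10]{Ho07}, \cite[Section 1.3]{HN21}}]\label{dykema}
Let $P,B,D$ be von Neumann algebras with states, $D=0$ being allowed. Give $M_n(\C)$ its trace, and let $e\in M_n(\C)$ be a minimal projection. If the two direct sums below have the same weights, then
$$e\big(((P\otimes M_n(\C))\oplus D)\ast B\big)e\cong P\ast e\big((M_n(\C)\oplus D)\ast B\big)e.$$
\end{lem}

We need two facts about free projections $p,q\neq0,1$ (see \cite[Example 3.6.7]{VDN} and \cite[Theorem 1.1]{Dy93}). The spectrum of $pqp$ is infinite. If $\phi(p)\leq\min\{\phi(q),1-\phi(q)\}$, the distribution of $pqp$ in the corner cut by $p$ has no atoms.

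Amalgamated free products are always taken over modular subalgebras, with respect to the state-preserving expectations. For $D\subset B\subset X$ and $D\subset Y$, one has canonically
\begin{equation}\label{base}
X\ast_B(B\ast_DY)=X\ast_DY.
\end{equation}
For $D=\C$ this is \cite[Proposition 4.1]{Ho07}. In general, work inside $X\ast_DY$. The space $(B\vee Y)\ominus B$ is densely spanned by the words $b_0y_1b_1\cdots y_nb_n$ with $n\geq1$, $y_j\in Y\ominus D$, $b_0,b_n\in B$ and the other $b_j$ in $B\ominus D$. The space $X\ominus B$ is a $B$-bimodule contained in $X\ominus D$. So an alternating product of such words and of elements of $X\ominus B$, if it involves at least one word, is killed by $E_X$ and hence by $E_B$. This proves \eqref{base}. It follows that, for $B,C\subset Y$,
\begin{equation}\label{assoc}
(X\ast_BY)\ast_CZ=(X\ast_BY)\ast_Y(Y\ast_CZ)=X\ast_B(Y\ast_CZ).
\end{equation}

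The next lemma is \cite[Lemma 4.2]{Ho07}, with several matrix blocks allowed.

\begin{lem}\label{unique}
Suppose that $N^\phi$ is a factor and $F$ is finite dimensional. Any two modular embeddings $\rho_1,\rho_2:F\to N$ are conjugate by a unitary of $N^\phi$.
\end{lem}

\begin{proof}
Diagonalizing the density of the state of $F$ gives homogeneous matrix units $(e^k_{ij})$. The projections $\rho_1(e^k_{11})$ and $\rho_2(e^k_{11})$ lie in $N^\phi$ and have the same trace. Let $v_k\in N^\phi$ be a partial isometry from the first to the second. Then $u=\sum_{k,i}\rho_2(e^k_{i1})v_k\rho_1(e^k_{1i})$ is a unitary of degree $1$, and $\Ad(u)\circ\rho_1=\rho_2$.
\end{proof}

\section{Study of almost periodic states on amenable algebras}\label{afd}

This section establishes the following form of hyperfiniteness.

\begin{theo}\label{hyperfinite}
Let $A$ be an amenable von Neumann algebra with an almost periodic state $\phi$. Then $A$ is generated by an increasing sequence of finite dimensional modular subalgebras.
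\end{theo}

For traces this is due to Connes \cite{Co76}. When $A^\phi$ is a factor, it follows from \cite{Ha89,HN24}, where factoriality serves to embed matrix algebras and to conjugate them. The general statement is related to the classification of compact abelian group actions and of regular subalgebras \cite{KT92,Ch23}, but we use no classification result. We follow the scheme of Popa's proof in the tracial case \cite{Po86}: a F\o lner condition, local quantization, and a maximality argument. There are two changes. The F\o lner sets are weighted by the degrees, as they are by the Radon-Nikodym cocycle in \cite{CFW81}. They are also taken over a single character of a maximal abelian subalgebra, which makes the center of $A^\phi$ irrelevant.

Fix a maximal abelian subalgebra $C$ of $A^\phi$. For each character $\chi$ of $C$, put $\omega_\chi=\chi\circ E_C$. This state of $A$ need not be normal or faithful. It vanishes on $A^{(\gamma)}$ for $\gamma\neq1$, because $E_C\circ\sigma^\phi_t=E_C$. The first lemma does not use amenability.

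\begin{lem}\label{quantization}
The algebra $C$ is maximal abelian in $A$. For every character $\chi$ of $C$, finite set $Y\subset A$ and $\delta>0$, there is a nonzero projection $e\in C$ such that
$$\|eye-\omega_\chi(y)e\|_\phi\leq\delta\|e\|_\phi\qquad(y\in Y).$$
\end{lem}

\begin{proof}
The subalgebra $C'\cap A$ is modular, so it is generated by homogeneous partial isometries. Let $v\neq0$ be one, of degree $\gamma$. The projections $v^*v$ and $vv^*$ lie in $C'\cap A^\phi=C$, so they commute with $v$, and are therefore equal. By \eqref{kms}, $\gamma=1$ and $v\in C$.

For a finite partition of unity $\mathcal P$ by projections of $C$, put $E_{\mathcal P}(y)=\sum_{e\in\mathcal P}eye$. These maps form a decreasing net of orthogonal projections of $L^2(A,\phi)$, and they are contractive for the operator norm. So $E_{\mathcal P}(y)$ converges in $\|\cdot\|_\phi$ to an element of $C'\cap A=C$. Since $E_C\circ E_{\mathcal P}=E_C$, the limit is $E_C(y)$.

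We may assume $Y\neq\emptyset$. Let $\delta'=\delta/(2|Y|^{1/2})$. The spectrum of $C$ is totally disconnected, so a clopen neighborhood of $\chi$ gives a nonzero projection $c\in C$ with $\|c(E_C(y)-\omega_\chi(y))\|\leq\delta'$ for $y\in Y$. Choose $\mathcal P$ refining $\{c,1-c\}$ with $\|E_{\mathcal P}(y)-E_C(y)\|_\phi\leq\delta'\|c\|_\phi$ for $y\in Y$. Then
$$\sum_{e\in\mathcal P,\,e\leq c}\ \sum_{y\in Y}\|eye-\omega_\chi(y)e\|_\phi^2=\sum_{y\in Y}\|c(E_{\mathcal P}(y)-\omega_\chi(y))\|_\phi^2\leq\delta^2\sum_{e\in\mathcal P,\,e\leq c}\phi(e),$$
and one of the nonzero projections $e\leq c$ of $\mathcal P$ works.
\end{proof}

Now let $p_1,\dots,p_m\in A^\phi$ be projections with sum $1$. We call $x$ \emph{elementary} if $x\in p_kA^{(\lambda)}p_l$ for some $k,l,\lambda$. For such an $x$, the element $|x|$ is a linear combination of unitaries of $p_lA^\phi p_l$. Hence the elementary partial isometries span $\mathcal A$.

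\begin{lem}\label{folner}
Let $S$ be a finite set of elementary partial isometries and let $\eps>0$. There exist a character $\chi$ of $C$, elements $a_j\in p_{k(j)}A^{(\gamma_j)}$ $(1\leq j\leq n)$ with $\omega_\chi(a_i^*a_j)=\delta_{ij}$, and scalars $x_{ij}$ $(x\in S)$, such that the elements $r_{x,j}=xa_j-\sum_ix_{ij}a_i$ satisfy
\begin{equation}\label{folnereq}
\sum_{x\in S}\sum_{j=1}^n\gamma_j\,\omega_\chi(r_{x,j}^*r_{x,j})<\eps\sum_{j=1}^n\gamma_j.
\end{equation}
\end{lem}

\begin{proof}
{\bf Step (1).} Let $\mathfrak A$ be the norm closure of $\mathcal A$, and let $(\pi_\chi,H_\chi,\xi_\chi)$ be the GNS representation of $\omega_\chi|_{\mathfrak A}$. Since $E_C$ is faithful, $\bigoplus_\chi\pi_\chi$ is faithful. We use it to regard $\mathfrak A$ as a subalgebra of $B(H)$, where $H=\bigoplus_\chi H_\chi$ may be nonseparable. The space $H$ is the orthogonal sum of the closures $H_{\chi,\gamma,k}$ of the spaces $p_kA^{(\gamma)}\xi_\chi$. Let $P_{\chi,\gamma,k}$ be the corresponding projections.

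As $A$ is injective, the inclusion $\mathfrak A\to A$ extends to a unital completely positive map $\Psi:B(H)\to A$, which is automatically $\mathfrak A$-bimodular. Write $\lambda_x$ for the degree of $x\in S$. By \eqref{kms}, we have $\phi(\Psi(xT))=\lambda_x\phi(\Psi(Tx))$ for all $T\in B(H)$. Approximate $\phi\circ\Psi$ weakly$^*$ by normal states, and apply the Hahn-Banach theorem. For any $\delta>0$, this gives a positive operator $\rho$ of trace $1$ with
\begin{equation}\label{day}
\|\rho x-\lambda_xx\rho\|_1<\delta\qquad(x\in S).
\end{equation}
After a small perturbation, $\rho$ has finite rank and its range lies in the algebraic sum of the spaces $p_kA^{(\gamma)}\xi_\chi$.

Let $\rho'=\sum P_{\chi,\gamma,k}\,\rho\,P_{\chi,\gamma,k}$. If $x\in p_kA^{(\lambda)}p_l$, then $xP_{\chi,\gamma,l}=P_{\chi,\lambda\gamma,k}\,x$, so
$$\rho'x-\lambda x\rho'=\sum_{\chi,\gamma}P_{\chi,\lambda\gamma,k}\,(\rho x-\lambda x\rho)\,P_{\chi,\gamma,l}.$$
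Such a block truncation does not increase the trace norm. We may thus replace $\rho$ by $\rho'$, and assume that $\rho$ commutes with all the $P_{\chi,\gamma,k}$.

{\bf Step (2).} Fix $x\in S$, let $\lambda=\lambda_x$, and consider
$$U=\begin{pmatrix}1-x^*x&x^*\\x&1-xx^*\end{pmatrix},\qquad K=\begin{pmatrix}\lambda\rho&0\\0&\rho\end{pmatrix}.$$
The operator $U$ is a self-adjoint unitary. By \eqref{day} and its adjoint, the off-diagonal entries of $KU-UK$ have trace norm at most $\delta$, and the diagonal ones at most $2\delta$. The Powers-St\o rmer inequality gives $\|K^{1/2}U-UK^{1/2}\|_2^2\leq6\delta$. In particular,
\begin{equation}\label{ps}
\|\rho^{1/2}x-\lambda^{1/2}x\rho^{1/2}\|_2^2\leq6\delta.
\end{equation}

Choose an orthonormal basis $(\eta_i)$ of $H$ consisting of eigenvectors of $\rho$, with $\eta_i\in H_{\chi_i,\gamma_i,k(i)}$. Write $\rho\eta_i=\gamma_ih_i\eta_i$, so that $\sum_i\gamma_ih_i=1$. Only finitely many $h_i$ are nonzero, and for those $\eta_i\in p_{k(i)}A^{(\gamma_i)}\xi_{\chi_i}$. Put $x_{ij}=\langle x\eta_j,\eta_i\rangle$. This number vanishes unless $\chi_i=\chi_j$ and $\gamma_i=\lambda\gamma_j$. So \eqref{ps} reads
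$$\sum_{i,j}\gamma_j|x_{ij}|^2\big(h_i^{1/2}-h_j^{1/2}\big)^2\leq6\delta/\lambda.$$
We have $(h_j-h_i)_+\leq2h_j^{1/2}|h_j^{1/2}-h_i^{1/2}|$ and $\sum_{i,j}\gamma_jh_j|x_{ij}|^2\leq1$. By the Cauchy-Schwarz inequality,
$$\sum_{i,j}\gamma_j|x_{ij}|^2(h_j-h_i)_+\leq2(6\delta/\lambda)^{1/2}.$$

{\bf Step (3).} Take $\delta$ so small that $\sum_{x\in S}2(6\delta/\lambda_x)^{1/2}<\eps$. With $I_t=\{i:h_i>t\}$, we get
$$\int_0^\infty\sum_{x\in S}\ \sum_{j\in I_t,\ i\notin I_t}\gamma_j|x_{ij}|^2\,dt<\eps=\int_0^\infty\eps\sum_{j\in I_t}\gamma_j\,dt.$$
The integrands satisfy the same strict inequality for some $t>0$. Split both of them according to the value of $\chi_j$. For some $\chi$, the finite set $J=\{j\in I_t:\chi_j=\chi\}$ then satisfies
$$\sum_{x\in S}\ \sum_{j\in J,\ i\notin J}\gamma_j|x_{ij}|^2<\eps\sum_{j\in J}\gamma_j.$$
In particular $J\neq\emptyset$. For $j\in J$, write $\eta_j=a_j\xi_\chi$ with $a_j\in p_{k(j)}A^{(\gamma_j)}$. Since $\sum_{i\notin J}|x_{ij}|^2=\|x\eta_j-\sum_{i\in J}x_{ij}\eta_i\|^2$, we obtain \eqref{folnereq}.
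\end{proof}

A \emph{block} is a pair $(s,F)$, where $s\in A^\phi$ is a nonzero projection commuting with every $p_k$, and $F$ is a finite dimensional modular subalgebra of $sAs$ containing every $p_ks$. Distances below refer to $\|\cdot\|_\phi$.

\begin{lem}\label{local}
For every finite set $S\subset\mathcal A$ and $\eps>0$, there is a block $(s,F)$ such that $\dist(xs,F)^2\leq\eps\phi(s)$ for all $x\in S$.
\end{lem}

\begin{proof}
By linearity, we may assume that $S$ consists of elementary partial isometries. Take the data given by Lemma \ref{folner}. For $0<\delta<1$, let $e$ be given by Lemma \ref{quantization} for $\chi$ and the set of all $a_i^*a_j$ and $r_{x,j}^*r_{x,j}$. The constants implicit in $O(\cdot)$ will depend on the data of Lemma \ref{folner}, but not on $\delta$ or $e$.

We first perturb the $a_je$ into partial isometries. On $A\otimes M_n(\C)$, consider the functional $\psi(y)=\sum_j\gamma_j\phi(y_{jj})$. The row $X=\sum_ja_je\otimes e_{1j}$ is homogeneous of degree $\gamma_1$ for $\psi$, and
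$$(p_k\otimes1)X=X\Big(\sum_{j:\,k(j)=k}1\otimes e_{jj}\Big).$$
Its polar part $W=\sum_jw_j\otimes e_{1j}$ inherits both properties. Hence $w_j\in p_{k(j)}A^{(\gamma_j)}e$. The projection $q=e\otimes1-W^*W$ lies in the centralizer of $\psi$. By the choice of $e$, we have $\|X^*X-e\otimes1\|_\psi=O(\delta)\|e\|_\phi$. By functional calculus, $q$ and $(X-W)^*(X-W)$ are both dominated by $(X^*X-e\otimes1)^2$. Therefore
$$\psi(q)=O(\delta^2)\phi(e),\qquad\|w_j-a_je\|_\phi=O(\delta)\|e\|_\phi.$$

Let $f_j\in eA^\phi e$ be the support of the diagonal entry $q_{jj}$. Then $f_j\otimes e_{jj}$ is the left support of $(1\otimes e_{jj})q$. It is thus subequivalent to $q$ in the centralizer of $\psi$, and $\gamma_j\phi(f_j)\leq\psi(q)$. The projection $e'=e-\bigvee_jf_j\in A^\phi$ satisfies $\phi(e-e')=O(\delta^2)\phi(e)$ and $q(e'\otimes1)=0$. So the elements $v_j=w_je'\in p_{k(j)}A^{(\gamma_j)}$ satisfy
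$$v_i^*v_j=\delta_{ij}e',\qquad\|v_j-a_je\|_\phi=O(\delta)\|e\|_\phi.$$

Put $s=\sum_jv_jv_j^*$ and $F=\spn\{v_iv_j^*\}$. For small $\delta$ this is a block, and by \eqref{kms},
$$\phi(s)=\phi(e')\sum_j\gamma_j=(1-O(\delta^2))\,\phi(e)\sum_j\gamma_j.$$
Let $x\in S$ and $z_j=xv_j-\sum_ix_{ij}v_i$. Then $z_j=z_je'$ and $\|z_j-r_{x,j}e\|_\phi=O(\delta)\|e\|_\phi$. By the choice of $e$, we also have $\|r_{x,j}e\|_\phi^2\leq(\omega_\chi(r_{x,j}^*r_{x,j})+\delta)\phi(e)$. Using \eqref{kms} again,
\begin{align*}
\Big\|xs-\sum_{i,j}x_{ij}v_iv_j^*\Big\|_\phi^2&=\Big\|\sum_jz_jv_j^*\Big\|_\phi^2=\sum_j\gamma_j\|z_j\|_\phi^2\\
&\leq\Big(\sum_j\gamma_j\,\omega_\chi(r_{x,j}^*r_{x,j})+O(\delta)\Big)\phi(e).
\end{align*}
Since \eqref{folnereq} is strict, this is at most $\eps\phi(s)$ when $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperfinite}]
{\bf Step (1).} We show that any finite subset of $\mathcal A$ is arbitrarily close to a finite dimensional modular subalgebra of $A$ containing $p_1,\dots,p_m$. It suffices to treat a finite set $S=S^*$ of nonzero homogeneous elements. Let $\kappa-1$ be the largest degree occurring in $S$, and let $\eps>0$.

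Consider the families of blocks $(s_\alpha,F_\alpha)$ with mutually orthogonal $s_\alpha$ such that, with $r=1-\sum_\alpha s_\alpha$,
\begin{equation}\label{zorn}
\dist\Big(x-rxr,\ \sum_\alpha F_\alpha\Big)^2\leq\kappa\eps\,\phi(1-r)\qquad(x\in S).
\end{equation}
Here $\sum_\alpha F_\alpha$ is the algebraic sum. The empty family qualifies, and \eqref{zorn} passes to increasing unions of families. Take a maximal family, and suppose that $r\neq0$.

Apply Lemma \ref{local} to the amenable algebra $rAr$, the projections $p_kr$ and the set $rSr$. We get a block $(s,F)$ with $s\leq r$ and $\dist(rxs,F)^2\leq\eps\phi(s)$ for $x\in S$. If $x\in S$ has degree $\gamma$, then
$$\|sx(r-s)\|_\phi^2=\gamma^{-1}\|(r-s)x^*s\|_\phi^2\leq\gamma^{-1}\dist(rx^*s,F)^2\leq(\kappa-1)\eps\phi(s).$$
For $y\in\sum_\alpha F_\alpha$ and $y'\in F$, we have
$$x-(r-s)x(r-s)-y-y'=(x-rxr-y)+(rxs-y')+sx(r-s).$$
The three terms on the right are orthogonal in $L^2(A,\phi)$, since $r,s\in A^\phi$. So \eqref{zorn} still holds after adding $(s,F)$ to the family, which contradicts maximality.

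Thus $r=0$. For some finite set $I$ of indices, $\dist(x,\sum_{\alpha\in I}F_\alpha)^2\leq2\kappa\eps$ for all $x\in S$. With $r_0=1-\sum_{\alpha\in I}s_\alpha$, the algebra $\sum_{\alpha\in I}F_\alpha+\sum_k\C p_kr_0$ is as required.

{\bf Step (2).} Let $F_0\subset A$ be a finite dimensional modular subalgebra, with homogeneous matrix units $(e^k_{ij})$, and let $S\subset\mathcal A$ be finite. Put $p=\sum_ke^k_{11}$. Apply Step (1) to $pAp$, the projections $e^k_{11}$ and the elements $e^k_{1i}xe^l_{j1}$ with $x\in S$. If $F\subset pAp$ is the resulting algebra, then
$$F_1=\spn\{e^k_{i1}\,y\,e^l_{1j}:y\in F\}$$
is a finite dimensional modular subalgebra of $A$ containing $F_0$. We have $x=\sum e^k_{i1}(e^k_{1i}xe^l_{j1})e^l_{1j}$, and multiplication by the matrix units on either side is $\|\cdot\|_\phi$-bounded. So $S$ can be made arbitrarily close to $F_1$.

Iterate this along a sequence of $\mathcal A$ which is dense in $L^2(A,\phi)$. We get an increasing sequence of finite dimensional modular subalgebras whose union is dense in $L^2(A,\phi)$. The algebra $B$ they generate is modular and $E_B=\id$, so $B=A$.
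\end{proof}

\section{Study of $(A,\phi)\ast(L(\F_\infty),\tau)$}\label{stable}

To pass to limits, we use a relative version of the class $\Sinf$. It plays the role of the standard embeddings of \cite{Dy93,HN21}, but needs no matricial model.

\begin{df}
A modular inclusion $B\subset A$ is \emph{stably free of type $\Gamma$} if there is an isomorphism $A\ast\LL\cong B\ast T_\Gamma$ which is the identity on $B$. It is \emph{stably free} if this holds for some $\Gamma$.
\end{df}

All states in this section are almost periodic.

\begin{lem}\label{calculus}
\begin{enumerate}
\item[(a)] Every finite dimensional algebra belongs to $\Sinf$.
\item[(b)] If $(A,\phi)\in\Sinf$ and $F\subset A$ is a finite dimensional modular subalgebra, then $F\subset A$ is stably free of type $\Sd(\phi)$.
\item[(c)] If $B\subset A$ is stably free of type $\Gamma$ and $B\subset X$ is modular, then $X\subset X\ast_BA$ is stably free of type $\Gamma$.
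\item[(d)] Suppose that $A$ is generated by modular subalgebras $\C=B_0\subset B_1\subset\cdots$, and that each $B_{n-1}\subset B_n$ is stably free. Then $A\in\Sinf$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(F,\phi)$ be finite dimensional. By Theorem \ref{known}(b), we may assume that $\phi$ is not a trace. Pick a projection $q\neq0,1$ in $F$ and an integer $m$ with $1/m\leq\min\{\phi(q),1-\phi(q)\}$. Give $\C^m$ the uniform state, and let $p_k$ be its minimal projections. The $p_k$ and the $p_kqp_k$ generate a diffuse unital subalgebra of $F\ast\C^m$, which therefore has no finite dimensional summand. By Theorem \ref{known}(d), $F\ast\C^m\cong T_{\Sd(\phi)}$. Hence $F\ast\LL\cong F\ast\C^m\ast\LL\cong T_{\Sd(\phi)}$.

(b) Let $\Gamma=\Sd(\phi)$, which contains $\Sd(\phi|_F)$. By (a),
$$F\ast T_\Gamma\cong F\ast\LL\ast T_\Gamma\cong T_\Gamma\cong A\ast\LL.$$
An isomorphism $A\ast\LL\to F\ast T_\Gamma$ restricts to a modular embedding of $F$. By Lemma \ref{unique}, it becomes the identity on $F$ after conjugation by a unitary of the centralizer.

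(c) By \eqref{assoc} and \eqref{base},
$$(X\ast_BA)\ast\LL=X\ast_B(A\ast\LL)\cong X\ast_B(B\ast T_\Gamma)=X\ast T_\Gamma,$$
and each identification is the identity on $X$.

(d) Realize $A\ast\LL$ as $N=A\ast\LL_1\ast\LL_2\ast\cdots$, where the $\LL_n$ are copies of $\LL$. By assumption, $B_n\vee\LL_n=B_{n-1}\ast Q_n$ for a subalgebra $Q_n\cong T_{\Gamma_n}$. Put $N_n=B_n\vee\LL_1\vee\dots\vee\LL_n$. Then
$$N_n=(B_{n-1}\ast Q_n)\ast\LL_1\ast\dots\ast\LL_{n-1}=N_{n-1}\ast Q_n.$$
By induction, $N_n=Q_1\ast\dots\ast Q_n$. So the $Q_n$ are free and generate $N$, and Theorem \ref{known}(a) applies.
\end{proof}

\begin{prop}\label{permanence}
\begin{enumerate}
\item[(a)] Every amenable algebra with an almost periodic state belongs to $\Sinf$.
\item[(b)] The class $\Sinf$ is closed under countable free products, and under countable direct sums with arbitrary weights.
\item[(c)] Let $p\in A^\phi$ be a projection whose central support in $A$ is $1$. If $pAp\in\Sinf$, then $A\in\Sinf$.
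\end{enumerate}
\end{prop}

\begin{proof}
(a) Combine Theorem \ref{hyperfinite} with parts (a), (b) and (d) of Lemma \ref{calculus}.

(b) For free products, use $(\ast_nP_n)\ast\LL\cong\ast_n(P_n\ast\LL)$.

Next let $P\in\Sinf$, with unit $p$, and let $D$ be finite dimensional. By Lemma \ref{dykema}, Lemma \ref{calculus}(a) and Theorem \ref{known}, there are groups $\Lambda$ and $\Lambda'$ with
$$p((P\oplus D)\ast\LL)p\cong P\ast p((\C p\oplus D)\ast\LL)p\cong P\ast T_\Lambda\cong P\ast\LL\ast T_\Lambda\cong T_{\Lambda'}.$$
The centralizer of $(P\oplus D)\ast\LL$ is a factor. So $P\oplus D\in\Sinf$, by Theorem \ref{known}(c).

Finally let $A=\bigoplus_{n\geq1}P_n$, where $P_n\in\Sinf$ has unit $p_n$. Put $r_n=1-p_1-\dots-p_n$ and, omitting zero summands,
\begin{gather*}
B_n=P_1\oplus\dots\oplus P_n\oplus\C r_n,\\
F=\C(1-r_{n-1})\oplus\C r_{n-1},\qquad G=\C(1-r_{n-1})\oplus P_n\oplus\C r_n.
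\end{gather*}
The spaces $B_{n-1}\ominus F$ and $G\ominus F$ annihilate each other, so $B_n=B_{n-1}\ast_FG$. We have just seen that $G\in\Sinf$. By parts (b) and (c) of Lemma \ref{calculus}, $B_{n-1}\subset B_n$ is stably free, and part (d) gives $A\in\Sinf$.

(c) For each nonzero projection $r\in A^\phi$, the space $rAp$ is nonzero, so it contains a nonzero homogeneous partial isometry. By maximality, there is a finite or infinite sequence of homogeneous partial isometries $v_n$ with $v_n^*v_n\leq p$ and $\sum_{n\geq1}v_nv_n^*=1-p$. For $n\geq0$, put
$$q_n=p+\sum_{1\leq k\leq n}v_kv_k^*,\qquad B_n=q_nAq_n\oplus\C(1-q_n).$$
These modular subalgebras increase and generate $A$, and $\C\subset B_0$ is stably free by (b). By Lemma \ref{calculus}, it suffices to write $B_n=B_{n-1}\ast_FG$ with $G$ finite dimensional.

Let $q=q_{n-1}$ and $F=\spn\{v_n^*v_n,q,1\}$, and let $G$ be generated by $F$ and $v_n$. Then $G$ is finite dimensional and modular, $qGq\subset F$, and $B_n=B_{n-1}\vee G$. Let $a\in B_{n-1}\ominus F$ and $g\in G\ominus F$. We have $a=qaq$ and $qgq=E_F(qgq)=0$. So an alternating product vanishes as soon as it contains a letter of $G\ominus F$ between two letters of $B_{n-1}\ominus F$. Moreover $E_G(a)\in qGq\subset F$, so $E_G(a)=E_F(a)=0$. Hence $E_F$ also kills the remaining products $ga$, $ag$ and $gag'$. This proves freeness over $F$.
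\end{proof}

The next lemma is a variant of Connes' comparison of almost periodic weights on full factors \cite[Section 4]{Co74}. We give a direct argument.

\begin{lem}\label{full}
Let $P$ be some $T_\Lambda$ or $L(\F_t)$, and let $A=P\otimes B(K)$ with $K=\C$ or $K=\ell^2$. Then $(A,\psi)\in\Sinf$ for every almost periodic state $\psi$.
\end{lem}

\begin{proof}
Let $\phi$ be the tensor product of the canonical state of $P$ with a diagonal state on $B(K)$, and let $u_t=[D\psi:D\phi]_t$. Both modular groups are relatively compact in $\Aut(A)$, hence so is the set of all $\Ad(u_t)=\sigma_t^\psi\sigma_{-t}^\phi$. Since $A$ is full, $\mathcal U(A)/\mathbf T\to\Aut(A)$ is a homeomorphism onto a closed subgroup. So $\{u_t\}$ is strongly relatively compact.

The formula $U_t(y\xi_\phi)=u_t\sigma_t^\phi(y)\xi_\phi$ defines a one-parameter unitary group on $L^2(A,\phi)$. The orbit of $\xi_\phi$ is relatively compact, so $\xi_\phi$ has a nonzero component in some eigenspace. By the mean ergodic theorem, this component is the limit of $\frac1{2T}\int_{-T}^T\lambda^{-it}u_t\xi_\phi\,dt$ for some $\lambda>0$. As these averages come from contractions of $A$, we get $x\in A$, $x\neq0$, with
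$$u_t\sigma_t^\phi(x)=\lambda^{it}x\qquad(t\in\R).$$
Multiplying on the right by a suitable diagonal projection, we may assume that $x=x(1\otimes e_{kk})$.

Thus $x\otimes e_{21}$ is homogeneous of degree $\lambda$ for the balanced functional $\phi\oplus\psi$ on $A\otimes M_2(\C)$. Let $v$ be the polar part of $x$. Then $q=v^*v\in A^\phi$ and $p=vv^*\in A^\psi$, and \eqref{kms} gives $\psi(vyv^*)=\lambda\phi(y)$ for $y\in qAq$. So the corner $pAp$ of $(A,\psi)$ is isomorphic to a corner of $P$ by a projection of its centralizer. By Theorem \ref{known}, it is $T_\Lambda$ or an interpolated free group factor, and it belongs to $\Sinf$. Proposition \ref{permanence}(c) finishes the proof.
\end{proof}

Part (3) of Theorem \ref{main} follows from Lemma \ref{full} and parts (a) and (b) of Proposition \ref{permanence}.

\section{Proof of the Main Theorem}\label{proofmain}

It remains to remove the auxiliary copy of $\LL$. We will find one inside a corner of the free product. Two lemmas prepare for this.

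\begin{lem}\label{eigen}
Let $(X,\phi)$ be almost periodic.
\begin{enumerate}
\item[(a)] For each eigenvalue $\gamma$ of $\Delta_\phi$, there is a finite dimensional modular subalgebra $F_\gamma\subset X$ with $\Sd(\phi|_{F_\gamma})=\gamma^\Z$.
\item[(b)] For each subgroup $\Lambda\subset\Sd(\phi)$, we have $X\ast T_\Lambda\cong X\ast\LL$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\gamma=1$, take the scalars. Otherwise let $0\neq x\in X^{(\gamma)}$, and let $C$ be maximal abelian in $X^\phi$. By Lemma \ref{quantization}, $x$ does not commute with $C$. So $(1-c)xc\neq0$ for some projection $c\in C$. The polar part $w$ of this element has degree $\gamma$, and $w^*w\perp ww^*$. Take $F_\gamma=\spn\{1,w,w^*,w^*w,ww^*\}$.

(b) Apply Lemma \ref{calculus}(b) to $F_\gamma\subset F_\gamma$, and then Lemma \ref{calculus}(c). This gives an isomorphism $X\ast\LL\cong X\ast T_{\gamma^\Z}$ which is the identity on $X$. Realize $X\ast\LL$ as $X\ast(\ast_\gamma\LL_\gamma)$, with one copy of $\LL$ for each eigenvalue, and write $X\vee\LL_\gamma=X\ast Q_\gamma$ with $Q_\gamma\cong T_{\gamma^\Z}$. Replacing the $\LL_\gamma$ by the $Q_\gamma$ one at a time shows that $X$ and the $Q_\gamma$ form a free generating family. Hence $X\ast\LL\cong X\ast T_{\Sd(\phi)}$, and
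$$X\ast T_\Lambda\cong X\ast\LL\ast T_\Lambda\cong X\ast T_{\Sd(\phi)}\ast T_\Lambda\cong X\ast T_{\Sd(\phi)}\cong X\ast\LL.\qedhere$$
\end{proof}

\begin{lem}\label{amplify}
Let $(X,\phi)$ be almost periodic, with $X^\phi$ a ${\rm II}_1$ factor. If $zXz\cong zXz\ast\LL$ for some nonzero projection $z\in X^\phi$, then $X\cong X\ast\LL$.
\end{lem}

\begin{proof}
Choose $n$ with $t=1/(n\phi(z))<1$, and let $B=\LL\oplus\C$ with weights $t$ and $1-t$. By Proposition \ref{permanence}(b), $B\ast\LL\cong\LL$. Hence $zXz\cong B\ast zXz$. Under this isomorphism, the unit of the summand $\LL$ of $B$ corresponds to a projection $e\in X^\phi$ with $\phi(e)=1/n$. By Lemma \ref{dykema}, $eXe$ is the free product of $\LL$ with another algebra. So $eXe\cong eXe\ast\LL$.

The projection $e$ is minimal in a unital copy of $M_n(\C)$ inside $X^\phi$. Therefore $X\cong eXe\otimes M_n(\C)$ and $X\ast\LL\cong e(X\ast\LL)e\otimes M_n(\C)$, where $M_n(\C)$ carries its trace. By Lemma \ref{dykema} and Theorem \ref{known},
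$$e(X\ast\LL)e\cong eXe\ast e(M_n(\C)\ast\LL)e\cong eXe\ast\LL\cong eXe.$$
Tensoring with $M_n(\C)$ gives the result.
\end{proof}

The next theorem extends, for almost periodic states, the absorption result \cite[Theorem 4.3]{Ho07}. The idea of moving finite dimensional subalgebras by Lemma \ref{unique} inside an amalgamated free product comes from there. We move both subalgebras at once, and only within the diffuse summand of the algebra they generate. This is why no condition on the weights appears.

\begin{theo}\label{absorption}
Let $A_1,A_2\neq\C$ carry almost periodic states, not both tracial. Let $M=A_1\ast A_2$, and let $z_c$ be the unit of $M_c$. Then
$$M_c\cong M_c\ast\LL\cong z_c(M\ast\LL)z_c.$$
\end{theo}

\begin{proof}
{\bf Step (1).} Say that $\phi_1$ is not a trace. By Lemma \ref{eigen}(a), $A_1$ has a finite dimensional modular subalgebra $F_1$ such that $\Lambda=\Sd(\phi_1|_{F_1})$ is nontrivial. By Lemma \ref{quantization}, the centralizer of $\phi_2$ is not $\C$, so it contains a two dimensional unital subalgebra $F_2$. Let $N=F_1\ast F_2\subset M$. By Theorem \ref{known}(d), $Nz\cong T_\Lambda$ for a central projection $z\in N$.

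The algebras $F_1z$ and $F_2z$ are modular subalgebras of $Nz$, so their modular eigenvalues lie in $\Lambda$. By Lemma \ref{calculus}(a) and Theorem \ref{known}(a), $F_1z\ast F_2z\ast T_\Lambda\cong T_\Lambda$. We can therefore write
$$Nz=G_1\ast G_2\ast Q,\qquad G_i\cong F_iz,\quad Q\cong T_\Lambda.$$
Lemma \ref{unique}, applied in $Nz$, gives unitaries $u_1,u_2\in N^\phi$ with $u_i(1-z)=1-z$ and $u_i(F_iz)u_i^*=G_i$. Put
$$N_0=(G_1\vee G_2)\oplus N(1-z),\qquad D=\C z+\C(1-z),\qquad\widetilde Q=Q\oplus\C(1-z).$$
Then $N=N_0\ast_D\widetilde Q$, and both algebras $F_i^u=u_iF_iu_i^*$ are contained in $N_0$.

{\bf Step (2).} Let $P_i=A_i\vee N$. By \eqref{base},
$$P_i=A_i\ast_{F_i}N,\qquad M=P_1\ast_{F_2}A_2=P_1\ast_NP_2.$$
The map $\Ad(u_i)$ is a state-preserving automorphism of $P_i$ which leaves $N$ globally invariant. So $P_i=A_i^u\ast_{F_i^u}N$, where $A_i^u=u_iA_iu_i^*$. By \eqref{base} again,
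$$M=P_2\ast_NP_1=A_2^u\ast_{F_2^u}P_1=A_2^u\ast_{F_2^u}\big(A_1^u\ast_{F_1^u}(N_0\ast_D\widetilde Q)\big).$$
The three amalgams $F_1^u$, $F_2^u$ and $D$ lie in $N_0$. Two applications of \eqref{assoc} yield
$$M=Y\ast_D\widetilde Q,\qquad\text{where }Y=A_2^u\ast_{F_2^u}(A_1^u\ast_{F_1^u}N_0).$$
Since $Q=zQz$, the corner $zMz$ is generated by $zYz$ and $Q$. An element of $zYz$ or of $Q$ which is killed by $\phi$ is also killed by $E_D$. Hence $zMz=zYz\ast Q$. As $Q\cong Q\ast\LL$, we conclude that $zMz\cong zMz\ast\LL$.

{\bf Step (3).} The corner $zMz$ contains the diffuse algebra $Q$ unitally, so $z\leq z_c$. By Theorem \ref{ueda}(b) and Lemma \ref{amplify}, $M_c\cong M_c\ast\LL$. Finally, Lemma \ref{dykema}, Lemma \ref{calculus}(a) and Theorem \ref{known}(c) give
$$z_c(M\ast\LL)z_c\cong M_c\ast z_c((\C z_c\oplus M_d)\ast\LL)z_c\cong M_c\ast T_{\Lambda'}$$
for a subgroup $\Lambda'\subset\Sd(\phi)=\Sd(\phi_c)$. By Lemma \ref{eigen}(b), the last algebra is isomorphic to $M_c\ast\LL$.
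\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Sd(\phi_c)=\Gamma$. Theorem \ref{absorption} and Lemma \ref{eigen}(b) give $M_c\cong M_c\ast\LL\cong M_c\ast T_\Gamma$, which is (1). If $A_1,A_2\in\Sinf$, then $M\ast\LL\cong(A_1\ast\LL)\ast(A_2\ast\LL)\cong T_\Gamma$. By Theorem \ref{absorption} and Theorem \ref{known}(c), $M_c\cong z_c(M\ast\LL)z_c\cong T_\Gamma$, which is (2). Part (3) was proved in Section \ref{stable}.
\end{proof}

Since $\Sinf$ is closed under countable free products, part (2) holds equally for any finite or countable family of at least two nontrivial algebras in $\Sinf$, not all tracial.

\begin{proof}[Proof of Corollary \ref{amenable}]
By Theorem \ref{main}, (i) implies (ii) and (iii). By Theorem \ref{ueda}(c), (iii) implies (i).

Assume (ii). The Main Theorem of \cite{BH16} states that an amenable unital subalgebra of a free Araki-Woods factor, if invariant under the modular group of the free quasi-free state, lies in the almost periodic free summand. So $A_iz_c$ is generated by homogeneous elements. The map $x\mapsto xz_c$ on $A_i$ intertwines the modular groups, and (i) follows once we know that it is injective. Its kernel is $A_ip$ for a projection $p\leq1-z_c$, and $p\neq1$. If $p\neq0$, take a projection $q\neq0,1$ in the other free component. Then $pqp$ has infinite spectrum and lies in $M_d$, which is impossible.

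If $M_c$ has an almost periodic weight, then (i) holds by Theorem \ref{ueda}(c). So $M_c\cong T_\Gamma$ and $\Gamma=\Sd(M_c)$. If $M_c$ is of type ${\rm III}_\lambda$ with $0<\lambda<1$, then $T(M_c)=\frac{2\pi}{\log\lambda}\Z$. By Theorem \ref{ueda}(a), both states are periodic and $\Gamma=\lambda^\Z$.
\end{proof}

\section{Remark}\label{remark}

Condition (ii) of Corollary \ref{amenable} refers to the free product state, and condition (iii) to almost periodic free Araki-Woods factors. We have not shown that, when $\phi_1$ or $\phi_2$ fails to be almost periodic, $M_c$ cannot be isomorphic to a non almost periodic free Araki-Woods factor through an isomorphism that ignores the states. Houdayer, Shlyakhtenko and Vaes \cite[Section 7]{HSV19} exclude this when the centralizer of the free product state has no amenable direct summand. Our methods say nothing when the centralizer is small, for instance for two copies of the injective ${\rm III}_1$ factor with states whose centralizers are trivial.

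\end{document}
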